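\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\kum}{Kum}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Moduli of manifolds of Kummer type]{On the birational type of the moduli spaces of polarised manifolds of Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the uniruled components of the moduli spaces of polarised manifolds of generalised Kummer type, in every dimension and every degree greater than two, and we prove that they are rationally connected. For fourfolds, in all degrees, exactly twelve types of polarisation occur. We also prove that the moduli space of fourfolds of degree $12$ and divisibility $3$ is unirational.
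\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An irreducible holomorphic symplectic manifold is of \emph{Kummer type} if it deforms to the generalised Kummer variety $\kum^n(A)$ of an abelian surface, with $n\geq2$. Its second cohomology lattice is $\Lambda=U^{3}\oplus\langle-2m\rangle$, where $m=n+1$. A polarisation is a primitive ample class $h$. It has a \emph{degree} $h^2=d=2t$ and a \emph{divisibility} $\gamma$, defined by $(h,\Lambda)=\gamma\IZ$. Polarised manifolds with these invariants have a four-dimensional moduli space $\cM_{\kum^n}^{d,\gamma}$~\cite{GHS}.

One can hope to describe the general member by free parameters only if this space is unirational. The problem of finding the unirational cases is the motivation of Boissi\`ere, Nieper-Wi{\ss}kirchen and Sankaran~\cite{BNS}. They single out $\cM_{\kum^2}^{12,3}$, which contains the generalised Kummer fourfolds of general Jacobians with their smallest polarisation, and they leave its birational type open.

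The known results lie mainly at two extremes. In degree $2$, Barros, Beri, Flapan and Williams~\cite{BBFW} proved uniruledness for a range of $n$, and deduced from work of Wang and Williams that $\cM_{\kum^2}^{2,2}$ is rational. The corresponding family has been constructed by Giovenzana, Rojas and Song~\cite{GRS}; see~\cite{FF} for families of sixfolds. At the other extreme, Dawes~\cite{Daw} obtained general type results for $\cM_{\kum^2}^{d,1}$ with $d$ large. Our main results are the following.

\begin{theorem}\label{th:four}
Every component of $\cM_{\kum^2}^{d,\gamma}$ is rationally connected if $(d,\gamma)$ is one of
\begin{gather*}
(2,1),\ (4,1),\ (6,1),\ (12,1),\qquad (2,2),\ (10,2),\ (18,2),\ (26,2),\ (42,2),\\
(12,3),\qquad (66,6),\ (138,6).
\end{gather*}
In all other cases every component has positive geometric genus, so it is not unirational.
\end{theorem}

\begin{theorem}\label{th:uni}
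Every component of $\cM_{\kum^2}^{12,3}$ is unirational.
\end{theorem}

To state the classification in any dimension, write $\Lambda=v^\perp\subset U^4$ with $v^2=2m$, and let $M$ be the saturation of $\IZ v+\IZ h$. It is an even positive definite binary lattice of determinant $4mt/\gamma^2$. We denote by $[a,b,c]$ the lattice on which $Q(z)=\frac12(z,z)$ is $ax^2+bxy+cy^2$.

\begin{theorem}\label{th:main}
Let $n\geq2$ and $d\geq4$. A component of $\cM_{\kum^n}^{d,\gamma}$ is rationally connected in the following cases:
\begin{enumerate}
\item $\gamma=1$ and $\{m,t\}$ is one of
\[\{3,2\},\ \{4,2\},\ \{6,2\},\ \{7,2\},\ \{10,2\},\ \{3,3\},\ \{6,3\};\]
\item $\gamma=2$ and $\{m,t\}$ is one of
\begin{gather*}
\{N,2\}\ (N=6,10,14,18,22,30,34,46),\qquad \{N,3\}\ (N=5,9,13,21),\\
\{4,4\},\ \{12,4\},\ \{10,6\};
\end{gather*}
\item $\gamma\geq3$ and $M$ is isometric to one of the nineteen lattices
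\begin{gather*}
[1,0,c]\ (c=1,2,3,4,5,8),\qquad [1,1,c]\ (c=1,2,3,4,6),\\
[2,0,2],\ [2,0,4],\ [2,1,2],\ [2,1,3],\ [2,2,2],\ [2,2,4],\ [3,3,3],\ [4,4,4].
\end{gather*}
\end{enumerate}
No other component is uniruled. For $(n,d,\gamma)=(5,12,2)$ there is a nonzero bicanonical form, and all the remaining components have positive geometric genus.
\end{theorem}

We do not classify the spaces of degree $2$ when $n\geq3$, and we do not claim that all the spaces listed are unirational.

Our canonical forms are lifts of Jacobi forms, following Gritsenko~\cite{Gri}; the Jacobi forms are theta blocks in the sense of~\cite{GSZ}. For $\gamma\geq3$ the existence of the cusp forms is a question of the kind settled by computer by Bruinier, Ehlen and Freitag~\cite{BEF}. In particular, the eight fundamental discriminants in (3) appear in~\cite[Remark~2]{HKW}. We give a direct construction, which also provides the anti-invariant forms needed when $\gamma\leq2$.

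The main point is the converse. The uniruledness criteria of~\cite{GH,BBFW} rely on the branch divisor of the modular group, whereas we use the boundary. We extract a Jacobi form from the base of the maximal rationally connected fibration and integrate its order function, which is defined as in~\cite{GSZ}. Restricting Jacobi forms to torsion points in order to bound slopes is an established idea (see~\cite{BR}, and~\cite{LW} for general slope bounds on orthogonal groups). Here concavity makes the estimate sharp enough to decide every case.

We work over $\IC$, and birational invariants refer to smooth projective models. In~\S\ref{s:modular} we identify the modular varieties. We construct pluricanonical forms in~\S\ref{s:forms} and prove rational connectedness in~\S\ref{s:rc}. Theorem~\ref{th:uni} is proved in~\S\ref{s:uni}, using Galois coverings of elliptic curves. The Appendix contains a table used in~\S\ref{s:forms}.

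\section{The modular fourfolds of a binary lattice}\label{s:modular}

\subsection{The monodromy group}
For any even positive definite binary lattice $M$, put $L=U^2\oplus M(-1)$ and let $\cD$ be a component of its period domain. Let $\Gamma_M\subset{\rm O}^+(L)$ consist of the elements of determinant $1$ acting trivially on $L^\vee/L$, and put $X_M=\Gamma_M\backslash\cD$. By~\cite{Nik}, $X_M$ depends only on the genus of $M$.

When $\gamma\leq2$ we use the coordinates $z=xv+yh$, so that $Q=mx^2+ty^2$. If $\gamma=1$ then $M=\IZ^2$. If $\gamma=2$ then $M=\IZ^2+\IZ(\frac12,\frac12)$, we have $4\mid m+t$, and $M^\vee$ consists of the forms $px+qy$ with $p\equiv q\bmod2$. In both cases $\sigma(x,y)=(-x,y)$ is an isometry of $M$, which we extend by the identity on $U^2$.

\begin{proposition}\label{prop:torelli}
A component of $\cM_{\kum^n}^{d,\gamma}$ is birational to $X_M$ if $\gamma\geq3$, and to $X_M/\sigma$ if $\gamma\leq2$.
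\end{proposition}

\begin{proof}
The monodromy group consists of the $g\in{\rm O}^+(\Lambda)$ acting on $\Lambda^\vee/\Lambda$ by the scalar $\det g$~\cite{Mar2,Mon}. By the Torelli theorem~\cite{Mar1}, the component is open in the quotient of the period domain of $h^\perp$ by the stabiliser of $h$. By~\cite{Nik} we may identify $h^\perp=M^\perp\subset U^4$ with $L$, compatibly with the discriminant groups.

An element $g$ of the stabiliser extends to $U^4$ by $v\mapsto(\det g)v$. Those of determinant $1$ fix $M$ pointwise and form the group $\Gamma_M$. Those of determinant $-1$ act on $M$ as $\sigma$, and they form the coset $\sigma\Gamma_M$ if $\sigma$ preserves $M$. Now $M$ is generated by $v$ and some $(h+kv)/\gamma$ with $\gcd(k,\gamma)=1$, so $\sigma$ preserves it exactly when $\gamma\mid2$.
\end{proof}

Since $-1_{U^2}\oplus1_M\in\Gamma_M$, the reflection $y\mapsto-y$ induces the same involution of $X_M$ as $\sigma$. Thus $X_M/\sigma$ is symmetric in $m$ and $t$. If $M'\subset M$ has finite index then $\Gamma_{M'}\subset\Gamma_M$, so $X_{M'}$ dominates $X_M$, compatibly with $\sigma$ when it acts on both. We write $X=\Gamma\backslash\cD$ for either $X_M$ or $X_M/\sigma$.

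\subsection{The boundary}
Write $L=U\oplus K$, where $K=\IZ\times M\times\IZ$ has quadratic form $\tau\omega-Q(z)$. Then $\cD$ is a tube domain in $K_\IC$ with coordinates $Z=(\tau,z,\omega)$, and $\Gamma$ contains the translations by $K$.

Let $e\in K$ be primitive and isotropic, in the closure of the positive cone. For a $K$-periodic holomorphic function $F=\sum c(\ell)\exp(2\pi i\ell(Z))$ put
\[\nu_e(F)=\min\{\ell(e)\mid c(\ell)\neq0\}.\]
This is the order of $F$ along the divisor at infinity of $\cD/\IZ e$, where the constant forms $dZ_I$ give a basis of the logarithmic forms. That divisor dominates a boundary divisor $\Delta_e$ of any toroidal compactification of $X$.

\begin{lemma}\label{lem:boundary}
If $(e,K)=\delta\IZ$ with $\delta\leq3$, then $\Delta_e$ is unirational.
\end{lemma}

\begin{proof}
Let $f,f'$ be the standard basis of $U$, so that $\Delta_e$ lies over the cusp $J=\langle f,e\rangle$. Choose $e'\in K$ with $(e,e')=\delta$. The Eichler transvections attached to $(f,e')$ and $(e,f')$ preserve $J$ and fix $\langle f,f',e,e'\rangle^\perp$. Up to inversion they act on $J$ by
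$\left(\begin{smallmatrix}1&\delta\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, which generate $\Gamma_1(\delta)$. The transvections attached to $J\times J^\perp$ give the translations by $J\otimes(J^\perp/J)$. Hence $\Delta_e$ is dominated by the moduli space of elliptic curves with a point of order $\delta$ and two further points. For $\delta=1,2,3$ these curves are
\[y^2=x^3+ax+b,\qquad y^2=x^3+ax^2+bx,\qquad y^2+axy+by=x^3,\]
and two general points of the plane determine $a$ and $b$ linearly.
\end{proof}

\section{Pluricanonical forms from eight theta functions}\label{s:forms}

\subsection{Systems of linear forms}
A \emph{system} for $M$ is a list of eight nonzero forms $l_i\in M^\vee$, taken up to sign, with $\sum l_i^2=2Q$. It is \emph{odd} if there is an integral relation $\sum k_il_i=0$ with $\sum k_i$ odd. For instance, it is odd if it contains an odd and an even multiple of some form $l$. It is also odd if it contains a multiple of $l$ and two forms whose sum or difference is an odd multiple of $l$. Unless we give a relation, the systems below are odd for one of these two reasons.

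When $\gamma\leq2$, a system is \emph{skew} if it is not $\sigma$-stable, or if it is $\sigma$-stable and contains an odd number of multiples of $x$.

\begin{lemma}\label{lem:lift}
An odd system gives a nonzero canonical form on $X_M$. A skew odd system gives one on $X_M/\sigma$.
\end{lemma}

\begin{proof}
Let $\vartheta(u)=\sum_{r\text{ odd}}\left(\frac{-4}{r}\right)q^{r^2/8}e^{\pi iru}$, with $q=e^{2\pi i\tau}$. Then $\Theta=\prod\vartheta(l_i(z))$ is a Jacobi form of weight $4$ and index $Q$, with trivial character. Each of its terms $q^Ne^{2\pi i\mu(z)}$ satisfies
\[N+\mu(z)+Q(z)=\tfrac12\textstyle\sum(l_i(z)+r_i/2)^2\]
for some odd integers $r_i$. By oddness this has no real zero, so $\Theta$ is a cusp form.

Its additive lift $F$~\cite{Gri} is a modular form of weight $4$ for $\Gamma_M$ with first Fourier--Jacobi coefficient $\Theta$. The expansions at all cusps given in~\cite[Theorem~14.3]{Bor} show that $F$ is a cusp form. So $F\,dZ$ is square integrable and extends to every smooth projective model.

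If the system is skew then $\sigma^*\Theta\neq\Theta$, because $\vartheta$ is odd and the first coefficient of $\Theta$ determines the $\pm l_i$. The lift of $\Theta-\sigma^*\Theta$ is anti-invariant, as is $dZ$, so their product descends.
\end{proof}

We use three classical facts; see~\cite{Gro} for the first two.
\begin{itemize}
\item (Gauss) A positive integer $N\not\equiv0,4,7\bmod8$ is a sum of three squares with no common factor.
\item (Dubouis) A positive integer is a sum of $j$ positive squares, with these exceptions:
\[\begin{array}{ll}
j=4:&1,3,5,9,11,17,29,41\ \text{ and }\ 2\cdot4^k,\ 6\cdot4^k,\ 14\cdot4^k;\\
j=5:&1,2,3,4,6,7,9,10,12,15,18,33;\\
j=6:&1,2,3,4,5,7,8,10,11,13,16,19.
\end{array}\]
\item (Mordell~\cite{Mor}) A positive definite binary form with integral Gram matrix is a sum of five squares of integral linear forms.
\end{itemize}
We write $S_j(N;l)$ for any list $c_1l,\dots,c_jl$ with integers $c_i>0$ and $\sum c_i^2=N$. The notation $l^{(j)}$ means $j$ copies of $l$, and $l\pm l'$ stands for two forms.

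\subsection{Odd systems}

\begin{proposition}\label{prop:odd}
Every lattice $M$ outside the list in Theorem~\ref{th:main}(3) has an odd system.
\end{proposition}

\begin{proof}
Let $M=[a,b,c]$ with $0\leq b\leq a\leq c$. For $[1,0,c]$ with $c\neq1,\dots,5,8$, take
\[x\pm jy,\ y,\ 2y,\ S_4(2c-2j^2-5;y)\qquad(j=0\text{ or }1).\]
For $[1,1,c]$ with $c\neq1,2,3,4,6$, take $x,\ x+y,\ S_6(2c-1;y)$, unless $c=7,10$, where we take $x-y,\ x+2y,\ S_6(2c-5;y)$.

Now let $a\geq2$ and $c\geq6$, and exclude $[5,5,6]$ and $[6,6,6]$. Then $R=[a-1,b-1,c-5]$ is positive definite, so $2R$ is a sum of $j$ nonzero squares with $2\leq j\leq5$. If $2R=l^2+l'^2$ then $l\equiv l'\bmod2$, and we may use instead two copies of each of $(l\pm l')/2$. So we may assume that $3\leq j\leq5$. We complete the system by one of the lists
\[x,\ x+y,\ 3y;\qquad x-y,\ x+2y,\ y,\ 2y;\qquad x,\ x+y,\ y,\ 2y,\ 2y,\]
in each of which the squares add up to $2(x^2+xy+5y^2)$. The $34$ remaining lattices are treated in the Appendix.
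\end{proof}

\subsection{Skew systems}

\begin{proposition}\label{prop:skew}
Let $\gamma\leq2$, $m\geq3$ and $t\geq2$. Outside the lists in Theorem~\ref{th:main}(1) and (2) there is a skew odd system, unless $\gamma=2$ and $m=t=6$.
\end{proposition}

\begin{proof}
We exchange $m$ and $t$ freely. Given expressions
\[m=2a^2+a_1^2+a_2^2+a_3^2,\qquad t=2b^2+b_1^2+b_2^2+b_3^2\qquad(a,b>0),\]
consider the list
\begin{equation}\label{eq:A}
2ax,\quad 2by,\quad a_ix\pm b_iy\quad(i=1,2,3).
\end{equation}
It is a skew system if its entries are nonzero and lie in $M^\vee$, and it is odd if some $a_i$ or $b_i$ is odd. By Gauss's theorem applied to $m-2$ or $m-8$, every $m\geq3$ other than $6$ has such an expression with $\gcd(a_i)=1$. At least two of the $a_i$ are then nonzero, unless $m=3,9$.

\emph{The case $\gamma=1$.} For $t=2$ take $2y,\ x,\ 2x,\ S_5(2m-5;x)$. This misses only the listed values and $m=19=2+9+4+4$, for which~\eqref{eq:A} works.

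If $m,t\geq3$ and $m\neq3,6,9$, use~\eqref{eq:A} with $a_1a_2b_3\neq0$. If $t=9$ and $m\in\{3,6,9\}$, write $m=2a^2+a_1^2$ and take $2ax,\ a_1x\pm y,\ y^{(3)},\ 2y,\ 3y$. For $m=t=6$ take $x,\ 2x,\ y,\ 2y,\ x\pm y,\ 2x+y,\ x-2y$.

\emph{The case $\gamma=2$, with $m,t$ even.} For $t=2$ take $2y,\ 2x,\ 4x,\ S_5(m/2-5;2x)$. This misses exactly the listed values.

For $t=6$ and $m\geq6$ take $2y,\ 2x\pm2y,\ S_5(m/2-2;2x)$. This misses $m=6,10,18,22,34,70$. For the last three values take $(2y)^{(3)},\ S_5(m/2;2x)$, in which both parities of $c_i$ occur.

Let $m,t\neq2,6$. We may choose $a_1,a_2,b_1,b_2$ odd and $a_3,b_3$ even. If $b_3\neq0$ we use~\eqref{eq:A}. If $b_3=0$ we use
\[2by,\quad(p+q)x\pm b_1y,\quad(p-q)x\pm b_2y,\quad S_3(N-p^2-q^2;2x),\]
where $N=m/2$ and $p+q$ is odd. If $4\mid N$, take $p^2+q^2=1$ or $5$, so that the remainder is $3\bmod8$. If $4\nmid N$ and $N$ is a sum of four positive squares, take $q=0$. If $N=11,14,17,29,41$, take $p^2+q^2=5$. This leaves $m=4,10,12,18$, and by symmetry we may assume that $t$ also has one of these values. The unlisted pairs still to be treated have the following systems:
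\[\begin{array}{ll}
(18,6):&2x,\ 4x,\ 2y,\ x+y,\ 2x+2y,\ (x-y)^{(2)},\ 3x-y;\\
(10,10):&(2x)^{(3)},\ (2y)^{(3)},\ 2x\pm2y;\\
(18,10):&2x,\ (4x)^{(2)},\ (2y)^{(5)};\\
(12,12):&2x,\ 2y,\ x\pm y,\ 2x\pm2y,\ 3x+y,\ x-3y;\\
(18,18):&(3x+3y)^{(2)},\ (x-y)^{(2)},\ (2x-2y)^{(4)}.
\end{array}\]

\emph{The case $\gamma=2$, with $m\equiv1$ and $t\equiv3\bmod4$.} For $t=3$ take $2y,\ jx\pm y,\ S_5((m-j^2)/2;2x)$ with $j=1$ or $3$. This misses exactly $m=5,9,13,21$.

Let $t\geq7$ and $m\geq13$. We may take $b=1$, with $b_1$ odd, $b_2,b_3$ even and $b_2\neq0$. If $b_3\neq0$, use~\eqref{eq:A} with $a=2$. Otherwise choose $j\in\{1,3\}$ and $e\in\{0,1\}$ so that $N=(m-j^2)/2-2e^2\equiv6\bmod8$, and take
\[2y,\quad jx\pm b_1y,\quad 2ex\pm b_2y,\quad S_3(N;2x).\]

For $m=9$ and $t\neq3,7,15$, take $4x,\ x\pm jy,\ S_5((t-j^2)/2;2y)$ with $j=1$ or $3$. For $m=5$ and $t\equiv3\bmod8$, $t>3$, use~\eqref{eq:A} with $a=a_i=1$ and $b=2$. For $m=5$ and $t\equiv7\bmod8$, $t\neq7,15,31$, take $x+3y,\ 3x-y,\ S_6((t-5)/2;2y)$. This is odd because $3c(x+3y)-c(3x-y)-5(2cy)=0$.

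In the five remaining cases $t=6+j^2$ with $j$ odd. We take $x\pm jy$ and $2y$, together with $(x-y)^{(4)},\ 2x+2y$ if $m=5$, and with $(x+y)^{(2)},\ x-y,\ 2x-2y,\ 3x+y$ if $m=9$.
\end{proof}

\subsection{A bicanonical form}

\begin{proposition}\label{prop:66}
If $\gamma=2$ and $m=t=6$, then $X_M/\sigma$ has a nonzero bicanonical form.
\end{proposition}

\begin{proof}
Two copies of $2x,\ 2y,\ x\pm y$ form an odd system. Its lift $F$ is $\sigma$-invariant and vanishes on $x=0$ and on $y=0$.

We claim that $F$ vanishes on the mirror of every reflection $R$ acting as $\pm\sigma$ on $L^\vee/L\cong(\IZ/6)^2$. Let $\rho$ be a primitive root of $R$, with $\rho^2=-2N$. The image of $R-1$ in $L^\vee/L$ is generated by $\rho/N$, which has order $N$. It is also generated by $v/6$ or by $h/6$. So $N=6$, and by Eichler's criterion $\rho$ is $\Gamma_M$-equivalent to $\pm v$ or $\pm h$. The claim follows.

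Take a smooth projective model $Y$ of $X_M$ on which $\sigma$ acts, with a smooth divisor as fixed locus. It suffices to prove that $\Omega=F\,dZ$ vanishes on this divisor, for then $\Omega^{\otimes2}$ descends to $Y/\sigma$.

Choose coordinates $(s,u)$ on $Y/\sigma$ at a general point of a branch component $s=0$, and put $s=e^{2\pi iw}$. The period map lifts to $\Phi(w,u)\in\cD$, with monodromy $g\in\sigma\Gamma_M$. Write $g=g_0e^{\mathsf N}$ with $g_0$ of finite order and $\mathsf N$ nilpotent. By the nilpotent orbit theorem~\cite{Sch}, $\Psi=e^{-w\mathsf N}\Phi$ extends holomorphically, in a root of $s$, to a map into the period quadric.

At the limit point choose affine coordinates $z_j$ on which $g_0$ acts by $e^{2\pi i\theta_j}$, with $0\leq\theta_j<1$. By equivariance, both $z_j\circ\Psi$ and the $j$-th component of the vector field $\mathsf N$ along $\Psi$ are divisible by $s^{\theta_j}$. Therefore
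\[\Phi^*\Omega=\widetilde F\cdot O(|s|^{\theta})\,\frac{ds}s\wedge du,\qquad\theta=\textstyle\sum\theta_j.\]
Here $\widetilde F$ is the coefficient of $F$ in the frame given by $e^{w\mathsf N}\Psi$. It is holomorphic in a root of $s$. If $\mathsf N\neq0$ it vanishes at $s=0$, since $F$ is a cusp form.

Let $\zeta$ be the eigenvalue of $g_0$ on the limit line. The tangent eigenvalues are $\mu_j/\zeta$, where $\mu_1,\dots,\mu_4$ are permuted by inversion and have product $\det g=-1$. So both $1$ and $-1$ occur among the $\mu_j$. It follows that $\theta\geq\frac12$, with equality only if $\zeta=\pm1$ and $\zeta g_0$ is a reflection. In that case $\widetilde F$ vanishes at $s=0$ even if $\mathsf N=0$, by the claim. Hence $\Omega=O(|s|^{1/2+\veps})\frac{ds}s\wedge du$ for some $\veps>0$. As $s^{1/2}$ is a coordinate on $Y$, the form $\Omega$ vanishes along $s=0$.
\end{proof}

\section{Rational connectedness}\label{s:rc}

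\subsection{The order function}
Let $\varphi=\sum c(N,\mu)q^Ne^{2\pi i\mu(z)}$ be a nonzero Jacobi form whose index is the quadratic form $P$. Its \emph{order function} on the torus $M_\IR/M$ is
\[\ord_\varphi(z)=\min\{N+\mu(z)+P(z)\mid c(N,\mu)\neq0\}.\]
It is additive in $\varphi$, and $\ord_\varphi-P$ is concave on $M_\IR$. For $\vartheta$ it is the periodic function $B$ with $B(u)=\frac12(u-\frac12)^2$ on $[0,1]$, whose mean is $1/24$. We give the torus volume $1$.

\begin{lemma}\label{lem:mean}
If $\varphi$ has weight $w$, then $w\geq12\int\ord_\varphi$.
\end{lemma}

\begin{proof}
Consider the functions $q^{P(z)}\varphi(\tau,z\tau+z')$, where $z,z'$ run over $\frac1NM/M$. Up to roots of unity, they are permuted by the action of ${\rm SL}_2(\IZ)$ in weight $w$. Each has order at least $\ord_\varphi(z)$ at infinity. By the valence formula for the product of the nonzero ones, their mean order is at most $w/12$. The proportion that vanish identically tends to $0$ as $N\to\infty$, because the zero set of $\varphi(\tau,\cdot)$ is closed and of measure zero for general $\tau$. Now let $N\to\infty$.
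\end{proof}

We bound the integral from below by two consequences of concavity.

\emph{The triangle rule.} If $f-P$ is concave on a triangle with vertices $z_i$, then $12$ times the mean of $f$ on the triangle is at least
\[4\sum_i f(z_i)-\sum_{i<j}P(z_i-z_j).\]

\emph{The trapezium rule.} Let $f$ have period $1$, with $f(u)-cu^2$ concave. If nodes $u_i$ divide $\IR/\IZ$ into intervals of lengths $\delta_i=u_i-u_{i-1}$, then
\[\int f\geq\frac12\sum\delta_i\bigl(f(u_{i-1})+f(u_i)\bigr)-\frac c6\sum\delta_i^3.\]

We use the second rule twice in succession. In a basis of $M$, write $P=a(u+\kappa u')^2+cu'^2$, and let $A(u')$ be the mean of the order function over $u$. The rule with constant $a$ bounds $A(u')$ from below. Moreover $A(u')-cu'^2$ is an average of concave functions, so the rule with constant $c$ applies to $A$. Our bounds for $A(u')$ and $A(-u')$ will be equal, so we may use as a lower bound for $12\int A$ any of
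\begin{equation}\label{eq:rules}
\begin{gathered}
12A(0)-2c,\qquad 6A(0)+6A(\tfrac12)-\tfrac c2,\\
4A(0)+6A(\tfrac13)+2A(\tfrac12)-\tfrac c6,\qquad 3A(0)+6A(\tfrac14)+3A(\tfrac12)-\tfrac c8.
\end{gathered}
\end{equation}

\subsection{A Jacobi form from the rational quotient}
Put $e_\infty=(0,0,1)\in K$. For $z\in M_\IQ$, let $\den(z)$ be the least positive integer such that
\[e_z=\den(z)\,(1,z,Q(z))\]
lies in $K$. This vector is primitive and isotropic. We call $z$ a \emph{node} if the divisibility $\delta$ of $e_z$ is at most $3$. Note that $\delta\mid\den(z)$ and $\delta^2\mid\det M$.

\begin{proposition}\label{prop:mrc}
Suppose that $X$ is not rationally connected, and let $\veps>0$ be rational. Then there are integers $r\geq k>0$ and a nonzero Jacobi form $\varphi$, of weight $w$ and index $rQ$, with
\[\ord_\varphi(0)\geq r,\qquad\ord_\varphi(z)\geq k/\den(z)\ \text{ at every node }z,\]
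such that one of the following holds:
\begin{enumerate}
\item[(a)] $w=(4+\veps)k$, and if $X=X_M/\sigma$ then $\vartheta(2x)^k\vartheta(2y)^k$ divides $\varphi$;
\item[(b)] $w\leq(3+\veps)k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be a smooth projective model dominating a toroidal compactification of $X$. The Hodge class $\lambda$ on $Y$ is big. Let $Y\dashrightarrow T$ be the maximal rationally connected fibration, with $T$ smooth of dimension $p\geq1$. Then $T$ is not uniruled~\cite{GHaS}, so $K_T$ is pseudoeffective~\cite{BDPP}. So is the saturation $\mathcal G\subset\Omega_Y^p$ of its pullback.

Hence, for a sufficiently divisible $k$, the bundle $\mathcal G^k\otimes\lambda^{\veps k}$ has a nonzero section. On $\cD$ it takes the form $\Sigma=u\beta^{\otimes k}$, where $u$ is a meromorphic modular form of weight $\veps k$ and $\beta=\sum\beta_I\,dZ_I$ is the pullback of a rational $p$-form on $T$. The functions $F_I=u\beta_I^k$ are $K$-periodic. They are holomorphic in codimension one, hence everywhere.

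\emph{Vanishing at the boundary.} Let $e$ have divisibility at most $3$. By Lemma~\ref{lem:boundary}, $\Delta_e$ does not dominate $T$. So a local generator of $\mathcal G$ restricts to zero as a $p$-form on $\Delta_e$: otherwise $\Delta_e$ would be transverse to the foliation by fibres, and would meet the general fibre. As a logarithmic form the generator therefore vanishes along $\Delta_e$. This gives $\nu_e(F_I)\geq k$ for all $I$.

Put $r=\min_I\nu_{e_\infty}(F_I)\geq k$. The properties of $\Sigma$ are preserved by the isometries of $K$ that preserve the positive cone and normalise $\Gamma$. We replace $\Sigma$ by a translate for which $r$ is least. Then
\begin{equation}\label{eq:orbit}
\nu_e(F_I)\geq r\quad\text{for every image $e$ of $e_\infty$ under such an isometry.}
\end{equation}
This applies to $e_0$, by exchanging $\tau$ and $\omega$.

\emph{The leading term.} With $s=e^{2\pi i\omega}$, write $\beta=s^a(\beta^0+O(s))$ and $u=s^b(u^0+O(s))$, so that $r=ka+b$. Give $d\omega$, $dz_j$ and $d\tau$ the weights $0$, $1$ and $2$. An element of the Jacobi group with automorphy factor $j(\tau)$ sends $dZ_I$ to $j(\tau)^{-\wt I}dZ_I$ plus terms of higher weight. Choose $I$ of least weight with $\beta_I^0\neq0$. The invariance of $\beta$ then shows that
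\[\varphi=u^0(\beta^0_I)^k,\]
the coefficient of $s^r$ in $F_I$, is a Jacobi form of weight $(\wt I+\veps)k$ and index $rQ$. By definition $\ord_\varphi(z)\geq\nu_{e_z}(F_I)/\den(z)$, which gives the stated inequalities.

If $p=4$ then $\wt I=4$. Moreover $F_I$ vanishes to order at least $k$ on the mirror of each reflection in $\pm\Gamma$, since $\cD\to X$ is ramified there. For $X_M/\sigma$ these mirrors include $2x\in\IZ+\IZ\tau$ and $2y\in\IZ+\IZ\tau$. This is case~(a).

If $p\leq3$, some rational function on $T$ has nonzero order along $\Delta_{e_\infty}$. Multiplying $\beta$ by it and adjusting $u$, we may assume that $a\neq0$. The form $\beta$ is closed, so
\[2\pi ia\,d\omega\wedge\beta^0+d\beta^0=0.\]
Therefore $\beta^0$ involves $d\omega$, and $\wt I\leq3$. This is case~(b).
\end{proof}

\subsection{The nineteen lattices}
Any choice of nodes, together with Lemma~\ref{lem:mean} and the two rules, gives an inequality
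\begin{equation}\label{eq:s0}
w\geq s_0k+\alpha(r-k).
\end{equation}

\begin{proposition}\label{prop:19}
If $M$ is in the list of Theorem~\ref{th:main}(3), then $X_M$ is rationally connected.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:mrc} it suffices to obtain $\alpha\geq0$ and $s_0>4$. Put $D=\det M$. We use the trapezium rule, integrating first over $x$, so that the two constants are $ar$ and $Dr/4a$. The nodes are $0$, those shown below, and their negatives.
\[\begin{array}{l|l|c|c}
M&\text{further nodes}&\alpha&s_0\\\hline
{}[1,1,3]&\text{none}&9/2&9/2\\
{}[2,1,2],\ [2,2,2]&\text{none}&8-D/4&8-D/4\\
{}[1,0,4],\ [1,1,4],\ [1,1,6]&(0,\frac12)&4-D/8&7-D/8\\
{}[1,0,5]&(\frac12,\frac12)&3/2&9/2\\
{}[1,0,8]&(\pm\frac13,\frac13),\ (0,\frac12)&4/3&13/3\\
{}[2,0,2],\ [2,0,4],\ [2,2,4]&(0,\frac12),\ (\frac12,\frac12)&7/2-D/16&13/2-D/16
\end{array}\]
For example, for $[1,0,8]$ we have $A(0)\geq5r/6$, $A(\frac13)\geq k/3-r/18$ and $A(\frac12)\geq k/2-r/6$. The third expression in~\eqref{eq:rules} then gives $w\geq4r/3+3k$.

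For $[3,3,3]$ and $[4,4,4]$ the torus consists of two equilateral triangles, and we use the triangle rule. In the first case we divide each into three at its centre, which has denominator $3$, and obtain $w\geq3r+4k/3$. In the second we divide each into four at the midpoints, which have denominator $2$, and obtain $w\geq9k/2$.

Finally, $[2,1,3]$ is in the genus of $[1,1,6]$. The lattices $[1,1,1]$, $[1,0,1]$, $[1,1,2]$, $[1,0,2]$, $[1,0,3]$ contain $[3,3,3]$, $[2,0,2]$, $[2,2,4]$, $[2,0,4]$, $[4,4,4]$ respectively.
\end{proof}

\subsection{Divisibility one and two}

\begin{proposition}\label{prop:quot}
In the cases listed in Theorem~\ref{th:main}(1) and (2), the variety $X_M/\sigma$ is rationally connected.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:19} covers $(m,t)=(4,2)$ for $\gamma=1$. It also covers $(6,2)$, $(14,2)$, $(5,3)$, $(9,3)$, $(4,4)$ and $(12,4)$ for $\gamma=2$. The case $(10,2)$ with $\gamma=2$ is dominated by the same pair with $\gamma=1$.

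In case (a) of Proposition~\ref{prop:mrc} we apply the rules to $\psi=\varphi/\vartheta(2x)^k\vartheta(2y)^k$. Its index is $rQ-2k(x^2+y^2)$, and
\[\ord_\psi=\ord_\varphi-kB(2x)-kB(2y),\qquad w\geq k+12\int\ord_\psi.\]
We obtain $w\geq s_1k+\alpha(r-k)$, with the same $\alpha$ as in~\eqref{eq:s0}. So it suffices to have $\alpha\geq0$, $s_1>4$ and $s_0>3$.

We integrate first over $y$ and then over $\gamma x$, both of which have period $1$. In the table, an entry $\frac13:\pm\frac13$ means that we use the points with $\gamma x=\frac13$ and $y=\pm\frac13$. As before we add $0$ and the negatives.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|c|c|c}
\gamma&(m,t)&\text{further nodes}&\alpha&s_0&s_1\\\hline
1&(3,2)&\frac12:0,\frac12&2&7/2&5\\
1&(6,2)&\frac12:0,\frac12&1/2&7/2&5\\
1&(7,2)&\frac13:\pm\frac13;\quad\frac12:0,\frac12&2/3&19/6&5\\
1&(10,2)&\frac13:\pm\frac13;\quad\frac12:0,\frac12&1/6&19/6&5\\
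1&(3,3)&\frac13:0,\pm\frac13;\quad\frac12:0,\frac12&11/12&11/3&29/6\\
1&(6,3)&\frac13:0,\pm\frac13;\quad\frac12:0,\frac12&5/12&19/6&13/3\\
2&(18,2)&\frac13:0,\frac12;\quad\frac12:\pm\frac14&5/4&13/4&9/2\\
2&(22,2)&\frac12:\pm\frac14&3/4&15/4&6\\
2&(30,2)&\frac14:\pm\frac18,\pm\frac38;\quad\frac12:\pm\frac14&11/16&59/16&5\\
2&(34,2)&\frac13:\pm\frac16;\quad\frac12:\pm\frac14&5/12&35/12&5\\
2&(46,2)&\frac14:\pm\frac18,\pm\frac38;\quad\frac12:\pm\frac14&3/16&51/16&9/2\\
2&(13,3)&\frac12:\pm\frac14&5/8&29/8&47/8\\
2&(21,3)&\frac13:\pm\frac16,\frac12;\quad\frac12:\pm\frac14&13/24&85/24&119/24
\end{array}\]
All these points are nodes. Indeed, denominator $4$ occurs only when $16\nmid\det M$, and the only larger denominator occurs for $(18,2)$, with $e_z=(6,\pm v,3)$.

For example, take $(46,2)$ and $r=k=1$. The bounds for $A(0)$, $A(\frac14)$, $A(\frac12)$ are $\frac23,\frac{11}{48},\frac5{12}$ for $\varphi$, with $c=\frac{23}2$. For $\psi$ they are $\frac34,\frac3{16},\frac12$, with $c=11$.

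Two cases with $\gamma=2$ remain.

\emph{The pair $(10,6)$.} The torus is the union of the triangle with vertices $0$, $(\frac12,\pm\frac12)$ and its negative. Divide each into four at the midpoints, all of which have denominator $2$. One midpoint is congruent to $z=(0,\frac12)$, and $e_z=(2,h,3)$ is the image of $e_\infty$ under the integral reflection in $(2,h,2)$. This reflection normalises $\Gamma$, because the orthogonal group of the discriminant form is abelian. So $\ord_\varphi(z)\geq r/2$ by~\eqref{eq:orbit}. The triangle rule now gives $\alpha=1$, $s_0=4$ and $s_1=9/2$.

\emph{The pair $(34,2)$.} The table excludes case (a), so $p\leq3$ in the proof of Proposition~\ref{prop:mrc}. A variety of dimension at most three that is not uniruled has a nonzero pluricanonical form~\cite{Miy,Mori}. We may therefore take $\veps=0$ and $u\in\IC(T)$.

In the coordinates $(2x,y)$, cut the strip $0\leq2x\leq\frac12$ along $2x=\frac13$ and along the segments from $0$ to $(\frac12,\pm\frac14)$. This gives a triangle and three trapezia whose vertices are the nodes in the table. Cut each trapezium by a diagonal. For $r=k=1$ the triangle rule gives the contributions $\frac{20}{81}$, $\frac{76}{81}$, $\frac{101}{648}$, $\frac{103}{648}$, with sum $\frac32$. For general $r$, and on the whole torus, it gives
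\[w\geq3k+\tfrac12(r-k).\]
Hence $p=3$, $r=k$, and $\beta^0$ has no component of weight less than $3$. Moreover equality holds on every triangle, so that
\begin{equation}\label{eq:equal}
\ord_\varphi(0,y)=r(1-2y+2y^2)\qquad(0\leq y\leq1).
\end{equation}
Since $\ord_\varphi(0)=r$, the same conclusions hold after exchanging $\tau$ and $\omega$ in $\Sigma$.

Suppose that $d\omega\wedge d\tau\wedge dy$ occurs in $\beta^0$. The corresponding coefficient of a local generator of $\mathcal G$ is odd in $y$, so the corresponding $\varphi$ is divisible by $\vartheta(2y)^k$. Then $\ord_\varphi(0,y)-kB(2y)$ is concave, which contradicts~\eqref{eq:equal} at $y=\frac12$. Thus
\[\beta^0=C\,d\omega\wedge d\tau\wedge dx+C'\,d\tau\wedge dx\wedge dy,\qquad\varphi=u^0C^k.\]
Both $\beta$ and $u\beta$ are closed, whence $2\pi ir\,C'/C=\partial_y\log\varphi$. By~\eqref{eq:equal} the leading coefficient of $\varphi$, that of $q^r$, depends on $y$. So $u^0C'^k$ also has a nonzero coefficient of $q^r$. After exchanging $\tau$ and $\omega$, the leading term therefore contains $d\omega\wedge dx\wedge dy$. This has weight $2$, a contradiction.
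\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:four}]
Theorem~\ref{th:main} combines Proposition~\ref{prop:torelli} with the results of~\S\ref{s:forms} and Propositions~\ref{prop:19} and~\ref{prop:quot}.

Let $n=2$. If $d=2$ then $M$ is $[1,0,3]$ or $[1,1,1]$, and Proposition~\ref{prop:19} applies. If $\gamma=3$ then $M=[3,2,c]$, which is in the list only for $c=1$. If $\gamma=6$ then $M=[3,1,c]$, which is in the list only for $c=1,2$. Since $d=\gamma^2\det M/6$, these give $d=12,66,138$. The other cases are read from the lists (1) and (2).
\end{proof}

\section{A unirational parametrisation in degree 12}\label{s:uni}

For $\cM_{\kum^2}^{12,3}$ we have $M\cong[1,0,2]$, so Theorem~\ref{th:uni} follows from the next statement. The same statement gives a unirational component whenever $n+1=a^2+2b^2$ with $a,b$ coprime.

\begin{theorem}\label{th:8}
The variety $X_{[1,0,2]}$ is unirational.
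\end{theorem}

Put $\zeta=e^{2\pi i/8}$, $\varpi=\zeta+\zeta^3=\sqrt{-2}$ and $\cO=\IZ[\varpi]$. Let ${\rm U}(2,2;\cO)$ be the isometry group of the sum of two hyperbolic skew-Hermitian planes over $\cO$. Then $X_{[1,0,2]}$ is the quotient of the Hermitian half-space by ${\rm SU}(2,2;\cO)$~\cite{KRW}. We construct a dominant period map to it from a rational variety.

\subsection{A family of semidihedral coverings}
Let $S$ parametrise the genus one curves
\[E'\colon\ y^2+kxy=j^2x^4+lx^2+1\]
with two points $p_1,p_2$. It is irreducible of dimension $5$. It is rational, since $j,p_1,p_2$ generically determine $k,l$ linearly. We shrink $S$ whenever necessary.

The involution $\iota(x,y)=(-x,-y)$ has no fixed point. Put $E=E'/\iota$; the words odd and even now refer to $\iota$. Let $f$ be the odd function in $\langle y,x,x^2y,x^3\rangle$ such that $f-y^2$ vanishes doubly at $p_1$ and $p_2$. We test open conditions on the example
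\begin{equation}\label{eq:example}
y^2=2x^4-2x^2+1,\quad p_1=(0,1),\quad p_2=(1,1),\quad f=y+2x^2(y-x).
\end{equation}
Here $f$ is unique and has no common zero with $y$, and the norm of $f-y^2$ to $\IC(x)$ is $-2x^2(x-1)^2(2x^4+4x+3)$. So in general $f-y^2$ has poles of order $4$ at both points at infinity, and four further simple zeros $q_1,\dots,q_4$.

Let $\widetilde C$ be the normalised covering of $E'$ defined by
\[\xi^8-2f\xi^4+y^4=0.\]
It has the automorphisms
\[\rho(x,y,\xi)=(-x,-y,\zeta\xi),\qquad\kappa(x,y,\xi)=(x,y,y/\xi),\]
which satisfy $\kappa\rho\kappa=\rho^3$. They generate the semidihedral group $G$ of order $16$, and $\widetilde C/G=E$.

Since $(\xi^4-f)^2=f^2-y^4$, the covering $\widetilde C\to E$ is branched exactly at the four images of the $q_i$, with inertia conjugate to $\langle\kappa\rangle$. The conjugates of $\kappa$ generate the group of $\widetilde C\to E'$, so $\widetilde C$ is connected. Thus $C=\widetilde C/\rho$ has genus $3$, and $\widetilde C\to C$ is \'etale. Let $\eta$ be the associated local system of rank one and order $8$ on $C$. Then ${\rm H}^1(C,\eta)$ has Hodge numbers $(2,2)$.

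\subsection{The monodromy}
Let $G$ act on $V=(1-\zeta)\IZ[\zeta]$, with $\rho$ acting as multiplication by $\zeta$ and $\kappa$ as $\zeta\mapsto\zeta^3$. The Hermitian form $\frac12{\rm Tr}_{\IQ(\zeta)/\IQ(\varpi)}(a\bar b)$ is invariant. In the $\cO$-basis $1-\zeta$, $\zeta(1-\zeta)$ its diagonal entries are $2$ and its other entries are $-1\pm\varpi$, so it is unimodular. Moreover $(1-\kappa)V=\cO\sqrt2$ is saturated in $V$.

Let $\mathcal V$ be the direct image on $E$ of the local system that $V$ defines away from the branch points. By the saturation, $\mathcal V$ is its own Hermitian Verdier dual. Hence
\[H={\rm H}^1(E,\mathcal V)/\text{torsion}\]
carries a unimodular skew-Hermitian form $\mathsf h$. Since $V\otimes_\cO\IC$ is induced from a character of $\langle\rho\rangle$, we have $H\otimes_\cO\IC={\rm H}^1(C,\eta)$, and the signature is $(2,2)$.

\begin{lemma}
The monodromy of $H$ over $S$ has determinant $1$.
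\end{lemma}

\begin{proof}
We use an argument of Deligne and Schoen (see~\cite{Scho}). We have $\det{\rm H}^1(C,\eta)={\rm H}^4({\rm Sym}^4C,\eta^{(4)})$, and $\eta^{(4)}$ comes from a nontrivial local system of rank one on ${\rm Pic}^4C$, which has no cohomology. The fibres of ${\rm Sym}^4C\to{\rm Pic}^4C$ are lines, except for the plane $|K_C|$. By the Leray spectral sequence, the determinant is the fibre of $\eta^{(4)}$ at any canonical divisor.

Take the ramification divisor of $C\to E$. Over its $i$-th point, the points of $\widetilde C$ fixed by $\kappa$ are given by $\xi^2=y(q_i)$. So the determinant is the character attached to the square root of $\prod y(q_i)\in\IC(S)$.

Apply Weil reciprocity to $y$ and $f-y^2$. The points $p_1,p_2$ and the points at infinity contribute squares. So, modulo squares, $\prod y(q_i)$ is the product of the values of $f$ at the zeros of $y$. These zeros have $x=\pm x_1,\pm x_2$ with $x_1^2x_2^2=j^{-2}$, and there $f$ has the form $x(c+c'x^2)$. The product is the square of $j^{-1}(c+c'x_1^2)(c+c'x_2^2)\in\IC(S)$.
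\end{proof}

\begin{lemma}
The monodromy preserves a lattice in $H\otimes\IQ$ that is a sum of two hyperbolic planes.
\end{lemma}

\begin{proof}
The form $\mathsf h$ is isotropic, being indefinite of rank $4$. So $H$ splits off a plane with basis $e,e'$ such that $\mathsf h(e,e)=0$, $\mathsf h(e,e')=1$ and $\mathsf h(e',e')\in\{0,\varpi\}$. The complement has determinant $1$, so it is isotropic too and has the same shape. If both planes have the value $\varpi$, then adding the two vectors $e'$ produces a hyperbolic summand. We may thus assume that $H=P\oplus\langle e,e'\rangle$, with $P$ hyperbolic and $\mathsf h(e',e')=\varpi$.

The sublattice $H_1=\{a\mid\mathsf h(a,a)\in2\varpi\IZ\}=P\oplus\langle e,\varpi e'\rangle$ is canonical. There are three lattices strictly between $H_1$ and its dual: $H$, the hyperbolic lattice $H_+=P\oplus\langle e/\varpi,\varpi e'\rangle$, and $RH_+$, where $R$ is the reflection in $e'$.

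If a monodromy operator $g$ sent $H_+$ to $RH_+$, then $Rg$ would be an isometry of $H_+$ of determinant $-1$. But $\cO$ is Euclidean, so ${\rm U}(2,2;\cO)$ is generated by the standard inversion, the translations and the block diagonal matrices~\cite{Kri}. These all have determinant $1$, as $\cO^\times=\{\pm1\}$. Hence $H_+$ is preserved.
\end{proof}

We obtain a period map $S\to X_{[1,0,2]}$, which is algebraic by Borel's theorem.

\subsection{Dominance of the period map}

\begin{lemma}\label{lem:four}
The curve $E$ with its four branch points has four moduli.
\end{lemma}

\begin{proof}
Let $N$ be the divisor of zeros of $y$. The odd function $c=f/y^2$ satisfies
\[{\rm div}(c-1)=\textstyle\sum q_i+2p_1+2p_2-2N.\]
The triple $(E',\iota,c)$ determines the point of $S$ up to rescaling $x$ and finitely many choices. If the lemma were false, a general $c$ would therefore move in a nonconstant family with $(E',\iota,q_i)$ fixed.

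The derivative of this family is a nonzero odd function with poles bounded by $3N$. It vanishes at the twelve points $q_i,\iota q_i,p_i,\iota p_i$, so their sum is linearly equivalent to $3N$. Comparing with ${\rm div}(c^2-1)$ gives $N\sim\sum(p_i+\iota p_i)$. So a nonzero element of $\langle1,x,x^2,y\rangle$ vanishes at the four points $p_i,\iota p_i$. This is a closed condition, and it fails for~\eqref{eq:example}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:8}]
By Lemma~\ref{lem:four}, the Kodaira--Spencer map to the four-dimensional space ${\rm H}^1(T_{\widetilde C})^G$ is generically surjective. The derivative of the period map on this space is dual to
\[{\rm H}^0(K_{\widetilde C})_\zeta\otimes{\rm H}^0(K_{\widetilde C})_{\zeta^{-1}}\longrightarrow{\rm H}^0(K^2_{\widetilde C})^G,\]
given by multiplication followed by averaging. The subscripts are eigenvalues of $\rho$. We must show that this map generically has rank $4$.

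Let $dz$ be a nonzero regular form on $E'$. Let $a,b$ be functions on $E'$ whose only poles are at infinity, of orders at most $3$ and $1$. Put
\[\Omega_{a,b}=\frac{a\xi+b(y/\xi)^3}{\xi^4-f}\,dz.\]
Assume that $a$ and $b$ have the same parity and that $a+by$ vanishes at $p_1,p_2$. Then the numerator vanishes over the double zeros of $f^2-y^4$, and $\Omega_{a,b}$ is regular. Its eigenvalue is $\zeta$ for an odd pair and $\zeta^5$ for an even pair. So for an odd pair $(a,b)$ and an even pair $(a',b')$ we may multiply $\Omega_{a,b}$ by $\kappa^*\Omega_{a',b'}$. Up to a constant, the average is
\[\bigl(yaa'+f(ab'+a'b)+y^3bb'\bigr)\frac{dz^2}{f^2-y^4}.\]

At the example~\eqref{eq:example} the two vanishing conditions are independent, so nearby the odd pairs and the even pairs form vector bundles of rank two. Bases at that point are
\[(x^3-x,0),\ (-x,x)\qquad\text{and}\qquad(xy-x^2,0),\ (-1,1).\]
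Write the four resulting functions as $P_0(x)+yP_1(x)$. The polynomials $P_0$ are
\[x^2(x^2-1)(2x^4-2x^2+1),\quad-2x^4(x^2-1),\quad2x^4(2x^4-x^2+1),\quad4x^4.\]
The last three are divisible by $x^4$ and have distinct degrees, and the first is not divisible by $x^4$. They are thus linearly independent, and the period map is dominant.
\end{proof}

\appendix
\section{The remaining odd systems}

The following table completes the proof of Proposition~\ref{prop:odd}. The eight digits after $[a,b,c]$ are the multiplicities of
\[x,\quad2x,\quad y,\quad2y,\quad x+y,\quad2x+2y,\quad x-y,\quad x+2y\]
in an odd system for that lattice.
\[\begin{array}{ll|ll|ll}
{}[2,0,3]&20401010&[3,3,4]&30113000&[4,3,5]&10301120\\
{}[2,2,3]&20402000&[3,0,5]&01411010&[4,4,5]&01214000\\
{}[2,1,4]&30311000&[3,1,5]&10113020&[5,0,5]&22220000\\
{}[2,0,5]&40220000&[3,2,5]&01412000&[5,1,5]&10101140\\
{}[2,1,5]&10312010&[3,3,5]&10114010&[5,2,5]&01014020\\
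{}[2,2,5]&10401011&[4,0,4]&21211010&[5,3,5]&10102130\\
{}[3,0,3]&20202020&[4,1,4]&21300011&[5,4,5]&01015010\\
{}[3,1,3]&50111000&[4,2,4]&21212000&[5,5,5]&10103120\\
{}[3,2,3]&20203010&[4,3,4]&30300110&[5,5,6]&11311100\\
{}[3,0,4]&21410000&[4,0,5]&01212020&[6,6,6]&20200220\\
{}[3,1,4]&30112010&[4,1,5]&31121000&&\\
{}[3,2,4]&30201011&[4,2,5]&01213010&&
\end{array}\]

\end{document}
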